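# On Rigid Motions, Incidences, and the Erdős Diameter Problem

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Call a finite set $E\subset\mathbb R^2$ **separated** if any two distinct elements of $\Delta(E)=\{|x-y|:x,y\in E\}$, which contains $0$, differ by at least $1$. Erdős asked whether a separated set of $n$ points must have diameter $D\gtrsim n$. Kanold showed that $D\gtrsim n^{3/4}$ (see [B] for the history). Since $\#\Delta(E)\le D+1$, the distinct distances theorem of Guth and Katz [GK] gives $D\gtrsim n/\log n$. This is the best bound we know of.

We prove the following two results.

**Theorem 0.1** Every separated set of $n\ge3$ points has diameter
$$D\gtrsim \frac{n}{\sqrt{\log n}\,\log\log n}.$$

**Theorem 0.2** Let $s>1$ and $K\ge1$. Let $E$ be a separated set of $n\ge2$ points with diameter $D$. Suppose that each disc of radius $r\le D$ contains at most $K(1+n(r/D)^s)$ points of $E$. Then $D\ge c(K,s)\,n$.

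Thus we settle Erdős's question for sets of dimension greater than one, in particular for all well-distributed sets. For arbitrary sets we fall short of the conjecture, and only reduce the loss from $\log n$ to $(\log n)^{1/2+o(1)}$. Both theorems follow from Theorem 1.1.

Theorem 0.2 is sharp. The points of $\sqrt{2D}\,\mathbb Z^2$ in a disc of large diameter $D$ form a separated set of about $\pi D/8$ points, which satisfies the hypothesis with $s=2$. This example has only $O(n/\sqrt{\log n})$ distinct distances, so Theorem 0.2 cannot be obtained by counting distances. After rescaling, the theorem also says that the part of a planar Delone set in a disc of large radius $R$ determines two distinct distances within $O(1/R)$ of each other. Gaps in the distance sets of such sets were studied by Iosevich and Łaba [IL].

The strategy resembles, in outline, that of Katz's paper [K] on the Falconer problem. There, pigeonholing shows that a large set with a thin distance set carries algebraic structure, "two ends" arguments keep this structure nondegenerate, and Bourgain's sum-product theorem says that it cannot exist. Here pigeonholing produces many approximate partial symmetries of $E$, and the thinness of $\Delta(E)$ forces them to be exact. In place of Bourgain's theorem we use the incidence theorem of [GK], through the construction of Elekes and Sharir [ES]. The lines of that construction were thickened to tubes by Guth, Solomon and Wang [GSW], with a loss of $n^\epsilon$ that we cannot afford. Our main difficulty is again one of two ends, since a partial symmetry may involve only points that are close together.

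## §1 Establishing rigid structure

For a finite nonempty set $E$ and an integer $j\ge0$, let
$$\theta_j=2^{-j}\max_Q\#(E\cap Q),$$
where $Q$ runs over the half-open dyadic squares of side $2^j$. Put
$$\theta=\max_{j\ge0}\theta_j,\qquad L=\sum_{j\ge0}\min(1,\theta_j).$$
Roughly, $L$ counts the scales at which $E$ is somewhere as dense as $\mathbb Z$. Note that $L\ge1$.

**Theorem 1.1 (Density of separated sets)** If $E$ is separated, then
$$\theta\lesssim\sqrt L\,\log(2+L).$$

Here and below, $X\lesssim Y$ means $X\le CY$ with $C$ absolute. We write $\#$ for cardinality and $|\cdot|$ for length or measure.

**Proof of Theorems 0.1 and 0.2** Four dyadic squares with a common side in $[D,2D)$ cover $E$, so $n\le8\theta D$. Since $\theta_j\le n2^{-j}$, we have $L\lesssim\log n$. This gives Theorem 0.1.

Under the hypothesis of Theorem 0.2,
$$\theta_j\le K2^{-j}+K\frac nD\Big(\frac{2^j}D\Big)^{s-1}\quad(2^j\le D),\qquad \theta_j\le\frac nD\cdot\frac D{2^j}\quad(2^j>D).$$
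Hence $L\le C(K,s)\log(2+n/D)$. The inequality $n/D\lesssim\sqrt L\log(2+L)$ then bounds $n/D$ in terms of $K$ and $s$. ∎

We turn to Theorem 1.1. Replace $E$ by its intersection with a square attaining $\theta$. This preserves $\theta$ and does not increase $L$. So we may assume that $E$ lies in a dyadic square of side $R=2^J$ and that
$$n=\#E=\theta R.$$
We may also assume that $\theta$ exceeds a large absolute constant.

Identify $\mathbb R^2$ with $\mathbb C$. A **motion** is a map $g(x)=e^{i\phi}x+z$, and we measure sets of motions by $dg=d\phi\,dz$. For $\ell=(p,q)\in E\times E$, let
$$T_\ell=\{g:|gp-q|<1/4\}.$$
Each $T_\ell$ has measure $\pi^2/8$. Define
$$N(g)=\sum_\ell 1_{T_\ell}(g),\qquad \Lambda(g)=\sup_{w\ge1}w^{-2}\,\#\{(p,q)\in E\times E:|gp-q|<w\}.$$

The next lemma is the only place where separation is used.

**Lemma 1.2 (Rigidity)** Let $\ell=(p,q)$ and $\ell'=(p',q')$ be distinct, and let $g\in T_\ell\cap T_{\ell'}$.

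(i) The distances $|p-p'|$ and $|q-q'|$ have a common value $\rho\ge1$. So there is a unique motion $\gamma$ with $\gamma p=q$ and $\gamma p'=q'$.

(ii) We have $|T_\ell\cap T_{\ell'}|\lesssim1/\rho$.

(iii) There are at most $36\Lambda(g)$ points $x\in E$ with $\gamma x\in E$ and $|x-p|\le6\rho$.

**Proof** If $g$ has angle $\phi$, then
$$|e^{i\phi}(p'-p)-(q'-q)|<1/2.$$
The two distances therefore differ by less than $1$, so they are equal. They are nonzero because $\ell\ne\ell'$. This proves (i).

If $\gamma$ has angle $\phi_0$, the same inequality reads $|e^{i\phi}-e^{i\phi_0}|<1/(2\rho)$, which proves (ii). Finally, for $|x-p|\le6\rho$,
$$|gx-\gamma x|\le|gp-q|+|e^{i\phi}-e^{i\phi_0}|\,|x-p|<6.$$
Now (iii) follows from the definition of $\Lambda$. ∎

We call $(\ell,\ell')$ a **crossing** if $\ell\ne\ell'$ and $T_\ell\cap T_{\ell'}\neq\emptyset$. Its **scale** is the integer $j$ with $2^j\le\rho<2^{j+1}$. Thus $0\le j\le J$.

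Next we show that the sets $T_\ell$ have too little room to avoid one another.

**Lemma 1.3 (Pigeonholing)** There are absolute constants $c>0$ and $A\ge1/c$ with the following property. For integers $t\ge0$, put
$$k_t=c\,\theta^22^t,\qquad M_t=A2^{t/2}k_t,\qquad G_t=\{g:k_t\le N(g)<2k_t,\ \Lambda(g)\le M_t\}.$$
Then
$$\sum_{t\ge0}\int_{G_t}N\,dg\gtrsim n^2.$$

**Proof** We have $\int N\,dg=\pi^2n^2/8$. For fixed $\phi$, the function $N$ is supported in a disc of radius $O(R)$. So the set where $N<k_0$ contributes $O(c\theta^2R^2)=O(cn^2)$ to this integral.

For fixed $\phi$, the function $\Lambda$ is bounded by a constant times the Hardy–Littlewood maximal function of the measure $\sum_{p,q\in E}\delta_{q-e^{i\phi}p}$, whose mass is $n^2$. The weak type inequality gives
$$|\{g:\Lambda(g)>M\}|\lesssim n^2/M.$$
The remaining motions outside $\bigcup G_t$ therefore contribute
$$\lesssim\sum_t k_t\,n^2/M_t\lesssim n^2/A.$$
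Take $c$ small and $A$ large. ∎

## §2 Establishing that rigid structure is scarce

Our goal in this section is an upper bound that is incompatible with Lemma 1.3 when $\theta$ is too large.

**Proposition 2.1** For every $M\ge\theta^2$,
$$\int_{\{\Lambda\le M\}}N(N-1)\,dg\lesssim n^2\big(\sqrt{ML}+L\big)\log M.$$

We recall the construction of [ES] and [GK]. Choose $\alpha$ so that $e^{i\alpha}\gamma$ is not a translation for any of the finitely many motions $\gamma$ of Lemma 1.2. Write $q^*=e^{i\alpha}q$, and identify $\ell=(p,q)$ with the line
$$\Big\{\Big(\frac{p+q^*}2+it\,\frac{q^*-p}2,\ t\Big):t\in\mathbb R\Big\}\subset\mathbb C\times\mathbb R=\mathbb R^3.$$
Distinct pairs give distinct lines.

The point $(y,\cot(\psi/2))$ lies on this line exactly when rotation about $y$ through the angle $\psi$ takes $p$ to $q^*$. Hence the two lines of a crossing meet. The lines through their common point are exactly the pairs $(x,\gamma x)$ in $E\times E$.

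Two distinct lines with the same $p$, or the same $q$, are skew. So for $X,Y\subset E$, at most $\min(\#X,\#Y)$ lines of $X\times Y$ lie in any plane or pass through any point.

A **regulus** is a doubly ruled quadric surface other than a union of planes. It contains no three distinct lines that meet pairwise. A line not contained in it meets it in at most two points. We use the following results, which are Theorem 2.10, Theorem 4.5 and Proposition 2.8 of [GK].

**Theorem 2.2 (Guth–Katz)** Let $\mathcal L$ be a set of at most $S$ lines in $\mathbb R^3$.

(i) If no plane or regulus contains more than $\sqrt S$ of them, then $O(S^{3/2})$ points lie on two or more of them.

(ii) If $r\ge3$ and no plane contains more than $b$ of them, then the number of points lying on at least $r$ of them is
$$\lesssim S^{3/2}r^{-2}+Sbr^{-3}+Sr^{-1}.$$

(iii) For $X,Y\subset E$, any regulus contains $O(\#X+\#Y)$ lines of $X\times Y$.

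We need a version for two families of lines, one of which is arbitrary. It is obtained by the standard device of removing surfaces that contain many lines.

**Lemma 2.3 (Light intersections)** Let $\mathcal A\subset X\times Y$, where $X,Y\subset E$ and $\#X\,\#Y\le\beta^2$. Let $\mathcal F\subset E\times E$ and $H\ge2$. Call $(\ell,\ell')\in\mathcal A\times\mathcal F$ *light* if the two lines are distinct and meet at a point lying on at most $H$ lines of $\mathcal A\cup\mathcal F$.

Then we can attach to each $\ell'\in\mathcal F$ a set $\mathcal E(\ell')\subset\mathcal A\setminus\{\ell'\}$, which is empty or lies in a regulus containing $\ell'$, so that the number of light pairs with $\ell\notin\mathcal E(\ell')$ is
$$\lesssim(\#\mathcal A+\#\mathcal F)\,\beta\log H.$$

**Proof** We may assume that $S=\#\mathcal A$ is positive. Note that $S\le\beta^2$. Split $\mathcal F$ into at most $1+\#\mathcal F/S$ parts of size at most $S$. It then suffices to prove the bound $S\beta\log H$ when $\#\mathcal F\le S$.

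Let $a(y)$ and $f(y)$ be the numbers of lines of $\mathcal A$ and $\mathcal F$ through a point $y$. We have $a(y)\le\beta$, and every plane contains at most $\beta$ lines of $\mathcal A$.

*Points with $\max(a,f)<8$.* Each such point accounts for $O(1)$ pairs. As long as some plane or regulus contains more than $\sqrt{2S}$ of the remaining lines of $\mathcal A\cup\mathcal F$, remove those lines as a group. There are at most $\sqrt{2S}$ groups. By Theorem 2.2(i), pairs of surviving lines contribute $O(S^{3/2})$.

For any other pair, consider the first group containing one of its lines. If the second line is not in this group, then it is not contained in the corresponding surface, and it meets that surface at most twice. Such pairs contribute $O(S\cdot\sqrt S)$.

Pairs within a planar group contribute at most $S\beta$. If the group of $\ell'$ lies in a regulus, let $\mathcal E(\ell')$ consist of the other lines of $\mathcal A$ in that group. In all other cases let $\mathcal E(\ell')$ be empty. Since $S^{3/2}\le S\beta$, the pairs not excluded number $O(S\beta)$.

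*Points with $r\le\max(a,f)<2r$, where $r\in[8,H]$ is a power of two.* We show that $O(S\beta)$ pairs of distinct lines meet at these points, which will finish the proof.

Starting afresh, repeatedly remove from $\mathcal F$ the lines of any plane that contains more than $\beta r$ of the remaining ones. At most $S/(\beta r)$ planes are used. Let $\mathcal F_1$ be the set of removed lines and $\mathcal F_0$ the rest.

Consider pairs with $\ell'\in\mathcal F_1$. At most $S\beta$ of them have $\ell$ in the plane with which $\ell'$ was removed. Otherwise $\ell$ meets this plane in a single point, through which fewer than $2r$ lines of $\mathcal F$ pass. These pairs number at most
$$S\cdot\frac S{\beta r}\cdot2r\le2S\beta.$$
At a point lying on at least $r/2$ lines of $\mathcal F_1$, a fixed positive proportion of all pairs have $\ell'\in\mathcal F_1$. So such points contribute $O(S\beta)$ in total.

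Every other point under consideration lies on at least $r/2$ lines of $\mathcal A\cup\mathcal F_0$. This family has at most $2\beta r$ lines in any plane. By Theorem 2.2(ii), the number of these points is
$$\lesssim S^{3/2}r^{-2}+S\beta r^{-2}+Sr^{-1}.$$
Each accounts for at most $2r\min(2r,\beta)$ pairs. The total is again $O(S\beta)$. ∎

Fix $M\ge\theta^2$. Call a crossing $(\ell,\ell')$ **relevant** if some $g\in T_\ell\cap T_{\ell'}$ has $\Lambda(g)\le M$. We call such a $g$ a **witness**. For families $\mathcal A$ and $\mathcal F$, let
$$W_j(\mathcal A,\mathcal F)=\sum|T_\ell\cap T_{\ell'}|,$$
summed over the relevant crossings of scale $j$ in $\mathcal A\times\mathcal F$. Then
$$\int_{\{\Lambda\le M\}}N(N-1)\,dg\le\sum_{j=0}^JW_j(E\times E,E\times E).\tag{2.1}$$

**Lemma 2.4 (Weight of crossings)** Let $\mathcal A,\mathcal F,X,Y,\beta$ be as in Lemma 2.3. Suppose that $|x-p|\le6\cdot2^j$ whenever $(p,q)\in\mathcal A$ and $(x,y)\in\mathcal A\cup\mathcal F$. For $\ell'\in\mathcal F$, let $U_j(\ell')$ be the union of the sets $T_\ell\cap T_{\ell'}$ over the crossings of scale $j$ with $\ell\in\mathcal A$. Then
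$$W_j(\mathcal A,\mathcal F)\lesssim\frac{(\#\mathcal A+\#\mathcal F)\beta\log M}{2^j}+\sum_{\ell'\in\mathcal F}\min\Big(|U_j(\ell')|,\ \frac{\#X+\#Y}{2^j}\Big).$$

**Proof** By Lemma 1.2(iii), every relevant crossing of scale $j$ is light with $H=36M$. By Lemma 2.3 and Lemma 1.2(ii), those with $\ell\notin\mathcal E(\ell')$ contribute at most a constant times the first term.

For fixed $\ell'$, the sets $T_\ell\cap T_{\ell'}$ with $\ell\in\mathcal E(\ell')$ are disjoint. Indeed, a motion lying in two of them would give three lines of a regulus that meet pairwise. So the crossings of scale $j$ with $\ell\in\mathcal E(\ell')$ contribute at most $|U_j(\ell')|$. They also contribute $O((\#X+\#Y)2^{-j})$, by Theorem 2.2(iii) and Lemma 1.2(ii). ∎

A **bundle** of scale $j\in[0,J]$ is a pair $B=(Q,Q')$ of dyadic squares of side $w=2^j$, both meeting $E$. We also write $B$ for the family $(E\cap Q)\times(E\cap Q')$. Let $5Q$ be the square concentric with $Q$ of side $5w$, and put
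$$\beta(B)=\big(\#(E\cap5Q)\,\#(E\cap5Q')\big)^{1/2},\qquad\tau(B)=\beta(B)/w.$$
Then
$$\tau(B)\le25\theta_j\le25\theta,\qquad\sum_{B\text{ of scale }j}\beta(B)^2\le(25n)^2.\tag{2.2}$$

A bundle $(Q_1,Q_1')$ of the same scale is **adjacent** to $B$ if $Q_1\subset5Q$ and $Q_1'\subset5Q'$. This relation is symmetric, and each bundle is adjacent to at most $625$ bundles, itself included. The two lines of a crossing of scale $j$ lie in adjacent bundles of scale $j$.

The next two lemmas estimate crossings in two different ways. The first treats one scale at a time.

**Lemma 2.5 (Crossings at one scale)** Let $B$ and $B_1$ be adjacent bundles of scale $j$, and let $\mathcal A\subset B$ and $\mathcal F\subset B_1$. Then
$$W_j(\mathcal A,\mathcal F)\lesssim\big(\tau(B)\,\#\mathcal A+\tau(B_1)\,\#\mathcal F\big)\log M+\min(1,\theta_j)\,\#\mathcal F.$$

**Proof** Apply Lemma 2.4 with $X\times Y=B$ and $\beta=\min(\beta(B),\beta(B_1))$. This choice is allowed because the squares of $B$ lie in the enlarged squares of both bundles. For the last term, use $|U_j(\ell')|\lesssim1$ and $\#X+\#Y\le2\theta_j2^j$. ∎

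The second lemma treats all larger scales at once, with no loss in the number of scales.

**Lemma 2.6 (Crossings at all larger scales)** Let $B$ be a bundle of scale $i$ with $\tau(B)\ge1$, and put $w=2^i$. Then
$$\sum_{j\ge i}W_j(B,E\times E)\lesssim M\,\tau(B)\,w^2\log M.$$

**Proof** For $j\ge i$, let $\mathcal F_j$ be the set of lines that form a relevant crossing of scale $j$ with some line of $B$. We claim that
$$\sum_{j\ge i}\frac w{2^j}\,\#\mathcal F_j\lesssim Mw^2.\tag{2.3}$$

Fix $(p_0,q_0)\in B$, and let $g_\phi$ be the motion of angle $\phi$ taking $p_0$ to $q_0$. Any motion $g\in T_\ell$ with $\ell\in B$ satisfies
$$|gp_0-q_0|\le1/4+2\sqrt2\,w\le4w.\tag{2.4}$$
Any $\ell'=(p',q')\in\mathcal F_j$ satisfies
$$2^j-\sqrt2\,w\le|p'-p_0|\le4\cdot2^j.\tag{2.5}$$
In particular, a given line belongs to $O(1)$ of the sets $\mathcal F_j$.

For each $\ell'\in\mathcal F_j$, choose a witness $g$ for one of its crossings of scale $j$ with $B$. Let $I(\ell',j)$ be the arc of angles within $w2^{-j}$ of the angle of $g$. By (2.4),
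$$|g_\phi x-gx|\le8w\qquad\text{if }\phi\in I(\ell',j)\text{ and }|x-p_0|\le4\cdot2^j.\tag{2.6}$$

Now fix $\phi$, and consider all $(\ell',j)$ with $\phi\in I(\ell',j)$. By (2.5) and (2.6), each has $|g_\phi p'-q'|\le9w$. If there are any, pick one with the largest $j$, and let $g^*$ be its witness. Then (2.6) for $g^*$ applies to every point $p'$ that occurs. So all the lines that occur satisfy
$$|g^*p'-q'|<18w.$$
Since $\Lambda(g^*)\le M$, there are $O(Mw^2)$ such lines, and hence $O(Mw^2)$ such pairs $(\ell',j)$. Integrating in $\phi$ proves (2.3).

Next we check that $|U_j(\ell')|\lesssim w2^{-j}$ for $\ell'\in\mathcal F_j$, where $U_j$ is defined with $\mathcal A=B$. This is trivial if $2^j<4w$. Otherwise $|p'-p_0|\ge2^{j-1}$. By (2.4), a motion in $U_j(\ell')$ has an angle $\phi$ satisfying
$$|e^{i\phi}(p'-p_0)-(q'-q_0)|\le5w.$$
This confines $\phi$ to a set of measure $O(w2^{-j})$. For each $\phi$, the translation part is confined to a disc of radius $1/4$. The bound follows.

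Write $\tau=\tau(B)$ and $\beta=\tau w$, so that $\#B\le\beta^2$. By (2.5), Lemma 2.4 applies to $\mathcal A=B$ and $\mathcal F=\mathcal F_j$. Summing in $j$ and using (2.3), we get
$$\sum_{j\ge i}W_j(B,\mathcal F_j)\lesssim\big(\tau^3w^2+M\tau w^2\big)\log M+Mw^2.$$
Since $\tau\ge1$ and $\tau^2\lesssim\theta^2\le M$, this is the desired bound. ∎

It remains to decide, for each line, at which scale to pass from Lemma 2.5 to Lemma 2.6. The set $E$ may be dense at different scales in different places, so we make this choice at random.

**Proof of Proposition 2.1** Let $\sigma=\sqrt{ML}$. Mark the bundles independently, the bundle $B$ with probability
$$P(B)=\begin{cases}\min(1,\tau(B)/\sigma),&\tau(B)\ge1,\\0,&\tau(B)<1.\end{cases}$$
Let $B_j(\ell)$ be the bundle of scale $j$ containing $\ell$. Say that $\ell$ is **free at scale $j$** if none of $B_0(\ell),\dots,B_j(\ell)$ is marked.

In a relevant crossing of scale $j$, either both lines are free at scale $j$, or one of them lies in a marked bundle of scale at most $j$. We apply Lemma 2.5 to crossings of the first kind, with $\mathcal A$ and $\mathcal F$ the free lines of two adjacent bundles. We apply Lemma 2.6 to those of the second kind, using the symmetry of crossings in their two lines. For every marking, the right side of (2.1) is therefore
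$$\lesssim n^2L+\log M\sum_\ell\ \sum_{j:\ \ell\text{ free at scale }j}\tau(B_j(\ell))+M\log M\sum_{B\text{ marked}}\frac{\beta(B)^2}{\tau(B)}.\tag{2.7}$$
We take expectations.

For the middle term, fix $\ell$ and write $\tau_j=\tau(B_j(\ell))$ and $P_j=P(B_j(\ell))$. By (2.2), the scales with $\tau_j<1$ contribute at most $25L$. At every other scale, $\tau_j(1-P_j)\le\sigma P_j$. So the expected contribution of those scales is
$$\sum_{j:\ \tau_j\ge1}\tau_j(1-P_j)\prod_{i<j}(1-P_i)\le\sigma\sum_jP_j\prod_{i<j}(1-P_i)\le\sigma.$$

For the last term, note that a bundle of scale $j$ can be marked only if $\theta_j\ge1/25$. There are at most $25L$ such scales. By (2.2),
$$\sum_{B:\ \tau(B)\ge1}P(B)\frac{\beta(B)^2}{\tau(B)}\le\frac1\sigma\sum_{B:\ \tau(B)\ge1}\beta(B)^2\lesssim\frac{n^2L}\sigma.$$

The expectation of (2.7) is thus $\lesssim n^2(L+\sigma+ML/\sigma)\log M$. Our choice of $\sigma$ gives the proposition. ∎

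We can now compare the two bounds. Since $\theta$ is large, we have $k_t\ge2$, so $N-1\ge k_t/2$ on $G_t$. Also $M_t=Ac\,\theta^22^{3t/2}\ge\theta^2$. Lemma 1.3 and Proposition 2.1 give
$$1\lesssim\sum_{t\ge0}\frac{(\sqrt{M_tL}+L)\log M_t}{k_t}\lesssim\Big(\frac{\sqrt L}\theta+\frac L{\theta^2}\Big)\log\theta.$$
If $\theta^2\le L$, there is nothing to prove. Otherwise $\theta\lesssim\sqrt L\log\theta$. This forces $\log\theta\lesssim\log(2+L)$, and so $\theta\lesssim\sqrt L\log(2+L)$. Theorem 1.1 follows. ∎

## References

[B] T. F. Bloom, *Erdős problems*, Problem 100, erdosproblems.com/100.

[ES] G. Elekes and M. Sharir, *Incidences in three dimensions and distinct distances in the plane*, Combin. Probab. Comput. 20 (2011), 571–608.

[GK] L. Guth and N. H. Katz, *On the Erdős distinct distances problem in the plane*, Ann. of Math. 181 (2015), 155–190.

[GSW] L. Guth, N. Solomon and H. Wang, *Incidence estimates for well spaced tubes*, Geom. Funct. Anal. 29 (2019), 1844–1863.

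[IL] A. Iosevich and I. Łaba, *Distance sets of well-distributed planar point sets*, Discrete Comput. Geom. 31 (2004), 243–250.

[K] N. H. Katz, *On sums, products, and the multidimensional Falconer problem*, arXiv preprint, 2006.
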